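\documentclass[a4paper]{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Ch}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qco}{\mathfrak{Qco}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\barC}{\widetilde{\mathcal C}}
\newcommand{\barB}{\widetilde{\mathcal B}}
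\newcommand{\dgC}{\mathit{dg}\,\widetilde{\mathcal C}}
\newcommand{\dgB}{\mathit{dg}\,\widetilde{\mathcal B}}
\newcommand{\HOM}{\mathit{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Model category structures on complexes of sheaves]{A short construction of model category structures on complexes of quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Guil Asensio, Prest and Trlifaj constructed model category structures on the category of complexes of quasi-coherent sheaves on a semi-separated scheme, starting from sets of modules over its rings of sections. We give a short proof of their theorem which needs no separation assumption. It rests on the Eklof--Trlifaj theorem and Hovey's correspondence, and uses neither Hill's Lemma nor the injective model structure. We also show that the description of the fibrations and trivial cofibrations requires a closure hypothesis, which is missing from the 2009 statement but holds for vector bundles, flat sheaves and restricted Drinfeld vector bundles.
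\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme. The category $\Qco(X)$ of quasi-coherent sheaves need not have enough projectives. To compute in its derived category one therefore resolves by some other class $\C$, such as the flat sheaves or the infinite-dimensional vector bundles. Such resolutions are governed by a model category structure on the category $\Ch(\Qco(X))$ of unbounded complexes. By a theorem of Hovey \cite{hovey2}, constructing it amounts to finding two compatible complete cotorsion pairs.

Gillespie \cite{G0,G} did this for flat modules and sheaves. Estrada, Guil Asensio, Prest and Trlifaj \cite{EGPT} extended his result to classes $\C$ which need not be closed under direct limits. Their proof has two hard steps. The first filters each sheaf in $\C$ by small ones, using Hill's Lemma and a Kaplansky theorem for cotorsion pairs. The second does the same for exact complexes with cycles in $\C$, using a further Hill Lemma for sheaves.

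Both steps have since been revisited. Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 4.22]{SS} gave a construction in Grothendieck categories, based on a categorical Hill Lemma \cite{St1}; see also \cite[Theorem 7.16]{St2}. Cox \cite{Cox1,Cox2} characterized the existence of filtrations by small modules through elementary submodels of the set-theoretic universe, and this was extended to locally presentable categories in \cite{CKR}. Yang and Ding \cite{YD} proposed to treat the second step without filtrations, but their argument has a gap when products are not exact \cite[Section 6]{HPSV}. Recently Gillespie \cite[Theorem 3.2]{G26} showed how to obtain the second cotorsion pair from the first by pullbacks, once the injective model structure is known.

Here we carry out both steps directly. Let $V$ be a cover of $X$ by affine open sets such that the intersection of any two members of $V$ is a union of members of $V$. For each $v\in V$, let $S_v$ be a set of modules over $R_v=\mathcal O_X(v)$. Put
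$$\F_v={}^\perp(S_v^\perp),\qquad \C=\{\M\in\Qco(X)\mid \M(v)\in\F_v\text{ for all }v\in V\},\qquad \B=\C^\perp .$$
The remaining notation is explained in Sections \ref{prelim} and \ref{model}.

\begin{theorem}\label{main}
Let $X$ be a scheme, and assume that $\C$ contains a generator of $\Qco(X)$.
\begin{enumerate}
\item The category $\Ch(\Qco(X))$ has a model structure whose weak equivalences are the homology isomorphisms, whose cofibrations are the monomorphisms with cokernel in $\dgC$, and whose trivial fibrations are the epimorphisms with kernel in $\barB$.
\item If $\C$ is closed under kernels of epimorphisms, then the trivial cofibrations are the monomorphisms with cokernel in $\barC$, and the fibrations are the epimorphisms with kernel in $\dgB$.
\item If each $S_v$ consists of flat modules and is closed under $\otimes_{R_v}$, then the model structure is monoidal.
\end{enumerate}
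\end{theorem}

This is \cite[Theorems 1.1 and 4.4]{EGPT}, where the generator is a standing assumption. There are two differences. As in \cite{St2}, the scheme need not be semi-separated. Also, the hypothesis in (2) is not stated in \cite{EGPT}; Proposition \ref{nec} below shows that it is necessary.

The proof comes from two observations. First, Hill's lattice of submodules is not needed. It suffices to use submodules of a filtered module which take all or nothing of each factor, and one closure rule produces these (Theorem \ref{filt}). Second, exact complexes need not be taken apart. The second cotorsion pair is generated by resolutions of small sheaves, and building one such resolution proves that the two pairs are compatible (Lemma \ref{test}). Beyond basic facts on sheaves and complexes, we use only Theorems \ref{ET} and \ref{hovey}.

The method has antecedents. Closing off under a projection goes back to Kaplansky \cite{K}, and closing off to a quasi-coherent subsheaf to Enochs and Estrada \cite[Proposition 3.3]{EE}. Our induction on cardinality follows the top-down approach of Cox, with three explicit rules in place of elementary submodels. Testing complexes against a set of resolutions is close to the descent structures of Cisinski and D\'eglise \cite{CD}, and the splitting argument that follows it is of the kind used for Smith's theorem \cite{Beke}.

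The three applications of \cite{EGPT} are covered:

\begin{corollary}\label{cor}
Let $\kappa$ be an infinite cardinal with $\kappa\geq|R_v|$ for all $v\in V$. Let $\C$ be the class of quasi-coherent sheaves whose modules of sections over the members of $V$ are {\rm(a)} all projective, {\rm(b)} all flat, or {\rm(c)} all filtered by $\leq\kappa$-presented flat Mittag-Leffler modules. In each case, if $\C$ contains a generator, then all the conclusions of Theorem \ref{main} hold.
\end{corollary}

Our last result concerns the hypothesis in (2). Its first assertion is known in essence, see \cite[Theorem 2.28]{Re}.

\begin{proposition}\label{nec}
If the conclusion of Theorem \ref{main}{\rm(2)} holds, then $\C$ is closed under kernels of epimorphisms. This closure property can fail when $X$ is the affine plane and $\C$ contains a generator.
\end{proposition}

A model structure is determined by its cofibrations and weak equivalences. So Theorem \ref{main} proves the assertion of \cite[Theorem 1.1]{EGPT} in every case in which that assertion is true.

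\section{Notation and Preliminaries}\label{prelim}

In this section $\mathcal A$ is a Grothendieck category. Membership in a class of objects is understood up to isomorphism, and a class with a set of representatives is treated as a set.

\begin{definition}
A \emph{filtration} of an object $A$ is an increasing chain $(A_\alpha\mid\alpha\leq\sigma)$ of subobjects with $A_0=0$, $A_\sigma=A$, and $A_\beta=\bigcup_{\alpha<\beta}A_\alpha$ at limit ordinals $\beta$. Its \emph{factors} are the objects $A_{\alpha+1}/A_\alpha$. For a class $\cS$, let $\Filt(\cS)$ consist of the objects having a filtration with factors in $\cS$, and let $\overline{\cS}$ consist of their direct summands. We call $\cS$ \emph{saturated} if $\overline{\cS}=\cS$.
\end{definition}

Direct sums and extensions of objects of $\cS$ lie in $\Filt(\cS)$. Concatenating filtrations gives $\Filt(\Filt(\cS))=\Filt(\cS)$.

\begin{definition}
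We write $\cS^\perp$ for the class of all $Y$ such that $\Ext^1(S,Y)=0$ for every $S\in\cS$, and define ${}^\perp\cS$ dually. A \emph{cotorsion pair} is a pair $(\mathcal X,\mathcal Y)$ with $\mathcal Y=\mathcal X^\perp$ and $\mathcal X={}^\perp\mathcal Y$. It is \emph{complete} if each object $A$ admits exact sequences
$$0\to Y\to F\to A\to0\qquad\text{and}\qquad0\to A\to Y'\to F'\to0,$$
functorial in $A$, with $F,F'\in\mathcal X$ and $Y,Y'\in\mathcal Y$.
\end{definition}

We quote two general results. The first combines Eklof's Lemma with the Eklof--Trlifaj theorem \cite{ET}, a form of the small object argument. For this generality see \cite[Section 2, in particular Corollary 2.15]{SS} or \cite[Section 5, in particular Theorem 5.16]{St2}.

\begin{theorem}\label{ET}
Every class of the form ${}^\perp\mathcal Y$ is saturated; hence $\overline{\cS}^{\,\perp}=\cS^\perp$ for every class $\cS$. If $\cS$ is a set and $\Filt(\cS)$ contains a generator of $\mathcal A$, then $(\overline{\cS},\cS^\perp)$ is a complete cotorsion pair.
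\end{theorem}

The second is \cite[Theorem 2.2]{hovey2}. A class is \emph{thick} if it is closed under direct summands and contains all terms of a short exact sequence whenever it contains two of them.

\begin{theorem}\label{hovey}
Let $\W$ be thick, and let $(\mathcal Q,\W\cap\mathcal R)$ and $(\mathcal Q\cap\W,\mathcal R)$ be complete cotorsion pairs. Then $\mathcal A$ has a model structure whose cofibrations (trivial cofibrations) are the monomorphisms with cokernel in $\mathcal Q$ (in $\mathcal Q\cap\W$), and whose fibrations (trivial fibrations) are the epimorphisms with kernel in $\mathcal R$ (in $\W\cap\mathcal R$).
\end{theorem}

\section{Filtrations by Small Quasi-Coherent Sheaves}\label{sheaves}

We use the following standard facts; see \cite{EE} or \cite[Section 2]{St2}. The category $\Qco(X)$ is a Grothendieck category. The functors $\M\mapsto\M(v)$ ($v\in V$) are exact, preserve colimits and tensor products, and together detect exactness. For $u\subseteq v$ in $V$ we have $\M(u)\cong R_u\otimes_{R_v}\M(v)$. Finally, submodules $N_v\subseteq\M(v)$ ($v\in V$) are the sections of a quasi-coherent subsheaf if and only if, whenever $u\subseteq v$, the restrictions of the elements of $N_v$ generate the $R_u$-module $N_u$.

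\begin{notation}\label{nttn}
Let $S_v$, $\F_v$, $\C$ and $\B$ be as in the Introduction. We add $0$ and $R_v$ to $S_v$; this affects neither $\F_v$ nor the hypothesis of Theorem \ref{main}(3). By Theorem \ref{ET}, $\F_v=\overline{S_v}$ is saturated. Hence $\C$ is saturated too.

Fix an infinite cardinal $\kappa\geq|V|$ which bounds the cardinalities of all the modules in all the sets $S_v$. Put $|\M|=\sum_{v\in V}|\M(v)|$, and let $\cL$ be the set of all $\M\in\C$ with $|\M|\leq\kappa$.
\end{notation}

Let $P$ be a module with a filtration $(P_\alpha\mid\alpha\leq\sigma)$. For a submodule $N\subseteq P$, let $\gr_\alpha N$ be the image of $N\cap P_{\alpha+1}$ in $P_{\alpha+1}/P_\alpha$. We call $N$ \emph{full} if each $\gr_\alpha N$ is either $0$ or the whole of $P_{\alpha+1}/P_\alpha$.

\begin{lemma}\label{full}
If $N\subseteq N'$ are full submodules of $P$, then $N'/N$ has a filtration whose nonzero factors are among the modules $P_{\alpha+1}/P_\alpha$.
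\end{lemma}

\begin{proof}
The modules $(N+(N'\cap P_\alpha))/N$ form a filtration of $N'/N$. By the modular law, its $\alpha$th factor is isomorphic to
$$\frac{N'\cap P_{\alpha+1}}{(N\cap P_{\alpha+1})+(N'\cap P_\alpha)}\cong\frac{\gr_\alpha N'}{\gr_\alpha N},$$
which is $0$ or $P_{\alpha+1}/P_\alpha$.
\end{proof}

\begin{theorem}\label{filt}
$\C=\Filt(\cL)$.
\end{theorem}

\begin{proof}
Since $\C$ is saturated, $\Filt(\cL)\subseteq\C$. We show that each $\M\in\C$ lies in $\Filt(\cL)$ by induction on the cardinal $\mu=|\M|$. We may assume that $\mu>\kappa$.

For each $v$, the module $\M(v)$ is a direct summand of a module $P_v$ having a filtration $(P_{v,\alpha})$ with factors in $S_v$. Let $e_v\colon P_v\to\M(v)$ be a projection, and let $\Omega$ be the disjoint union of the sets $P_v$. For each nonzero $x\in P_v$, choose a set $\Delta(x)\subseteq\Omega$ of cardinality $\leq\kappa$ containing:
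\begin{enumerate}
\item[(a)] the element $e_v(x)$;
\item[(b)] representatives of all cosets in $P_{v,\alpha+1}/P_{v,\alpha}$, where $\alpha$ is the ordinal with $x\in P_{v,\alpha+1}\setminus P_{v,\alpha}$;
\item[(c)] in case $x\in\M(v)$, the restrictions of $x$ to all $u\subseteq v$ in $V$ and, for each $w\supseteq v$ in $V$, finitely many $y_i\in\M(w)$ such that $x\in\sum_iR_v\,(y_i|_v)$.
\end{enumerate}
Call $N\subseteq\Omega$ \emph{closed} if each $N_v=N\cap P_v$ is a submodule and $\Delta(x)\subseteq N$ for all nonzero $x\in N$. The union of a nonempty chain of closed sets is closed. Each $Y\subseteq\Omega$ lies in a least closed set, and this set has cardinality $\leq|Y|+\kappa$: alternately pass to the generated submodules and adjoin the sets $\Delta(x)$, countably many times.

Let $N$ be closed. By (c), the modules $N_v\cap\M(v)$ define a quasi-coherent subsheaf $\M_N\subseteq\M$. By (b), each $N_v$ is full. So if $N\subseteq N'$ are closed, then $N'_v/N_v\in\Filt(S_v)$ by Lemma \ref{full}. By (a), $e_v$ induces an idempotent endomorphism of $N'_v/N_v$ with image isomorphic to $\M_{N'}(v)/\M_N(v)$. Therefore $\M_{N'}/\M_N\in\C$.

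Now enumerate the disjoint union of the sets $\M(v)$ as $\{x_\beta\mid\beta<\mu\}$. For $\gamma\leq\mu$, let $N(\gamma)$ be the least closed set containing $\{x_\beta\mid\beta<\gamma\}$. The sheaves $\M_{N(\gamma)}$ form a filtration of $\M$ with factors in $\C$. For $\gamma<\mu$ we have
$$|\M_{N(\gamma+1)}/\M_{N(\gamma)}|\leq|N(\gamma+1)|\leq|\gamma|+\kappa<\mu .$$
By induction all the factors lie in $\Filt(\cL)$, and hence so does $\M$.
\end{proof}

Together with Theorem \ref{ET}, this gives:

\begin{corollary}\label{pair}
We have $\B=\cL^\perp$. If $\C$ contains a generator, then $\C={}^\perp\B$.
\end{corollary}

\section{Model Category Structures on $\Ch(\Qco(X))$}\label{model}

From now on $\C$ contains a generator $\sG$. We enlarge $\kappa$ so that $\sG\in\cL$; the classes $\C$ and $\B$ do not depend on $\kappa$.

Differentials raise degrees. We write $Z^nY$ for the cycles of a complex $Y$ in degree $n$, and $\HOM(A,Y)$ for the usual complex of abelian groups with terms $\prod_k\Hom(A^k,Y^{k+n})$. The class $\W$ of exact complexes is thick and saturated.

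The classes in Theorem \ref{main} are those introduced in \cite{G0}. The class $\barC$ (resp.\ $\barB$) consists of the exact complexes with all cycles in $\C$ (resp.\ $\B$). Their terms then also lie in $\C$ (resp.\ $\B$). The class $\dgC$ consists of the complexes $A$ with terms in $\C$ such that $\HOM(A,Y)$ is exact for all $Y\in\barB$. The class $\dgB$ consists of the complexes $Y$ with terms in $\B$ such that $\HOM(A,Y)$ is exact for all $A\in\barC$.

Let $S^n(\M)$ be the sheaf $\M$ placed in degree $n$, and let $D^n(\M)$ be the complex $\M\xrightarrow{\mathrm{id}}\M$ in degrees $n$ and $n+1$. Our two cotorsion pairs will be generated by the sets
\begin{align*}
\I&=\{S^n(\sL),\,D^n(\sL)\mid\sL\in\cL,\ n\in\Z\},\\
\J&=\{\text{bounded above exact complexes with terms in }\cL\}.
\end{align*}
By Theorem \ref{filt}, $S^n(\M)\in\Filt(\I)$ for all $\M\in\C$. A bounded above complex $A$ is filtered by its subcomplexes $A^{\geq n}$, with factors $S^n(A^n)$. Thus
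\begin{equation}\label{bdd}
\text{every bounded above complex with terms in $\C$ lies in $\Filt(\I)$.}
\end{equation}

The first lemma is a standard computation, cf.\ \cite[Section 3]{G0}.

\begin{lemma}\label{ext}
Let $\cU$ be one of $\I$, $\J$, $\barC$. Then $Y\in\cU^\perp$ if and only if $Y$ has terms in $\B$ and $\HOM(U,Y)$ is exact for all $U\in\cU$. Moreover,
$$\barC^\perp=\dgB,\qquad{}^\perp\barB=\dgC,\qquad\I^\perp=\barB .$$
\end{lemma}

\begin{proof}
The exact functor $Y\mapsto Y^n$ has the exact left adjoint $D^n$ and the exact right adjoint $D^{n-1}$. Hence
$$\Ext^1(D^n(\M),Y)\cong\Ext^1(\M,Y^n),\qquad\Ext^1(A,D^{n-1}(\M))\cong\Ext^1(A^n,\M).$$
Since $\cU$ contains all $D^n(\sL)$ with $\sL\in\cL$, the complexes in $\cU^\perp$ have terms in $\cL^\perp=\B$. In the same way, the complexes in ${}^\perp\barB$ have terms in ${}^\perp\B=\C$. If $A$ has terms in $\C$ and $Y$ has terms in $\B$, then all extensions of $A$ by $Y$ split degreewise, so $\Ext^1(A,Y)\cong H^1\HOM(A,Y)$. As $\cU$ and $\barB$ are closed under shifts, this proves everything except the last equality.

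The complexes $D^n(\sL)$ are contractible. So $Y\in\I^\perp$ if and only if $Y$ has terms in $\B$ and $\Hom(\sL,Y)$ is exact for all $\sL\in\cL$. Such a $Y$ is exact, because the generator $\sG$ is in $\cL$. For any exact $Y$ with terms in $\B$, the sequence $0\to Z^nY\to Y^n\to Z^{n+1}Y\to0$ yields
$$H^{n+1}\Hom(\sL,Y)\cong\Ext^1(\sL,Z^nY).$$
Hence $\I^\perp=\barB$.
\end{proof}

The next lemma is what replaces the filtration of exact complexes.

\begin{lemma}\label{test}
$\I^\perp=\W\cap\J^\perp$.
\end{lemma}

\begin{proof}
We have $\I^\perp=\barB\subseteq\W$. Also $\I^\perp\subseteq\J^\perp$, by \eqref{bdd} and Theorem \ref{ET}.

Conversely, let $Y\in\W\cap\J^\perp$. By Lemma \ref{ext}, $Y$ has terms in $\B$, and it suffices to lift each morphism $f\colon\sL\to Z^nY$ with $\sL\in\cL$ to $Y^{n-1}$. We construct a complex
$$T=(\cdots\to T^{n-2}\to T^{n-1}\to T^n=\sL\to0\to\cdots)\in\J$$
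and a chain map $g\colon T\to Y$ with $g^n=f$.

Suppose that $T$ and $g$ are defined in degrees $\geq i$, where $i\leq n$. Let $\mathscr K$ be the kernel of $T^i\to T^{i+1}$. Then $|\mathscr K|\leq\kappa$, and $g^i$ maps $\mathscr K$ into $Z^iY$. Since $Y$ is exact, the pullback $\mathscr Q=\mathscr K\times_{Z^iY}Y^{i-1}$ maps onto $\mathscr K$. Choose an epimorphism from a direct sum of copies of $\sG$ onto $\mathscr Q$. Each element of each $\mathscr K(v)$ comes from a finite subsum, so a subsum $T^{i-1}$ with at most $\kappa$ summands already maps onto $\mathscr K$. Then $T^{i-1}\in\cL$, and the two projections of $\mathscr Q$ define the differential $T^{i-1}\to T^i$ and the map $g^{i-1}$.

By Lemma \ref{ext}, $\HOM(T,Y)$ is exact, so $g=dh+hd$ for some homotopy $h$. As $T^{n+1}=0$, we get $f=dh^n$.
\end{proof}

We can now prove the three parts of the main theorem.

\begin{proof}[Proof of Theorem \ref{main}{\rm(1)}]
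Both $\I$ and $\J$ contain the complexes $D^n(\sG)$, whose direct sum is a generator of the Grothendieck category $\Ch(\Qco(X))$. By Theorem \ref{ET}, $(\overline\I,\I^\perp)$ and $(\overline\J,\J^\perp)$ are complete cotorsion pairs. The first equals $(\dgC,\barB)$ by Lemma \ref{ext}. We claim that
\begin{equation}\label{compat}
\overline\J=\overline\I\cap\W .
\end{equation}
The right side is saturated and contains $\J$ by \eqref{bdd}, so it contains $\overline\J$. Conversely, let $A\in\overline\I\cap\W$, and choose an exact sequence $0\to Y\to F\to A\to0$ with $F\in\overline\J$ and $Y\in\J^\perp$. Since $F$ and $A$ are exact, so is $Y$. By Lemma \ref{test}, $Y\in\I^\perp$. So the sequence splits, and $A\in\overline\J$.

By Lemma \ref{test} and \eqref{compat}, Theorem \ref{hovey} applies with $\mathcal Q=\overline\I$ and $\mathcal R=\J^\perp$. To identify the weak equivalences, factor any morphism as $pi$, with $i$ a trivial cofibration and $p$ a fibration. Then $i$ is both a weak equivalence and a homology isomorphism, while $p$ has either property exactly when its kernel is exact. So the two classes of morphisms coincide.
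\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(2)}]
It suffices to show that $\overline\J=\barC$, for then $\J^\perp=\barC^\perp=\dgB$. Each $A\in\barC$ fits into an exact sequence
$$0\to\bigoplus_nS^n(Z^nA)\to A\to\bigoplus_nS^n(Z^{n+1}A)\to0,$$
so $A\in\overline\I\cap\W=\overline\J$. Conversely, since $\C$ is closed under kernels of epimorphisms, descending induction on the degree shows that every complex in $\J$ has its cycles in $\C$. Thus $\J\subseteq\barC$. The class $\barC$ is saturated, because $\W$ and $\C$ are, and $Z^n$ preserves directed unions and short exact sequences of exact complexes. Hence $\overline\J\subseteq\barC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(3)}]
The tensor product of complexes preserves colimits in each variable, so it makes the Grothendieck category $\Ch(\Qco(X))$ closed symmetric monoidal. Its unit $S^0(\mathcal O_X)$ lies in $\I$ and is therefore cofibrant. It remains to verify the pushout-product axiom \cite[Section 4.2]{Hov}.

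Tensoring preserves monomorphisms with flat cokernel, so it preserves filtrations with flat factors. This gives the following principle, for modules as well as for complexes of sheaves (where flatness is meant termwise).
\begin{enumerate}
\item[$(*)$] Let $\cU$ consist of flat objects and let $\mathcal D$ be saturated. If $U\otimes Y\in\mathcal D$ for all $U\in\cU$, then $A\otimes Y\in\mathcal D$ for all $A\in\overline\cU$.
\end{enumerate}
The modules in $\F_v=\overline{S_v}$ are flat, and $(*)$, applied in each variable in turn, shows that $\F_v$ is closed under tensor products. So $\C$ consists of flat sheaves and is closed under tensor products. By \eqref{bdd}, the product of two members of $\I$ then lies in $\overline\I$. Also, $U\otimes Y$ is exact for $U\in\I$ and $Y\in\W$, by flatness. Applying $(*)$ again, we obtain
\begin{equation}\label{tensor}
\overline\I\otimes\overline\I\subseteq\overline\I\qquad\text{and}\qquad\overline\I\otimes\W\subseteq\W .
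\end{equation}

Let $i\colon A\to A'$ and $j\colon B\to B'$ be cofibrations with cokernels $C$ and $D$. Let $P$ be the pushout of $A\otimes B'\leftarrow A\otimes B\to A'\otimes B$. Since $C$ has flat terms, we have a commutative diagram with exact rows
$$\begin{CD}
0@>>>A\otimes B'@>>>P@>>>C\otimes B@>>>0\\
@. @| @VV{i\,\square\,j}V @VV{C\otimes j}V @.\\
0@>>>A\otimes B'@>>>A'\otimes B'@>>>C\otimes B'@>>>0
\end{CD}$$
in which $C\otimes j$ is monic. By the Snake Lemma, the pushout-product $i\,\square\,j$ is monic with cokernel $C\otimes D$. By \eqref{tensor} it is a cofibration, and it is trivial if $i$ or $j$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (a), take $S_v=\{R_v\}$. In case (b), take the flat modules of cardinality $\leq\kappa$; these filter all flat modules \cite{BBE}. In both cases the hypotheses in (2) and (3) of Theorem \ref{main} clearly hold.

In case (c), let $S_v$ consist of the flat Mittag-Leffler modules of cardinality $\leq\kappa$. Flat Mittag-Leffler modules are closed under tensor products, pure submodules and filtrations; see \cite{RG,HT}. So the hypothesis in (3) holds, and Theorem \ref{filt} for $\operatorname{Spec}R_v$ gives $\F_v=\Filt(S_v)$. For $M\in S_v$, the kernel $M'$ of an epimorphism $R_v^{(\kappa)}\to M$ is pure, so $M'\in S_v$. Let $N\in S_v^\perp$, and embed $N$ in an injective module $E$. Then $\Ext^1(M,E/N)\cong\Ext^1(M',N)=0$, so $E/N\in S_v^\perp$. Hence $\Ext^2(F,N)=0$ for all $F\in\F_v$. It follows that $\F_v$, and with it $\C$, is closed under kernels of epimorphisms.
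\end{proof}

\section{Kernels of Epimorphisms}

We finish by showing that the hypothesis of Theorem \ref{main}(2) cannot be omitted.

\begin{proof}[Proof of Proposition \ref{nec}]
Assume the conclusion of Theorem \ref{main}(2), so that $\barC=\overline\I\cap\W$. Let $\M\to\M'$ be an epimorphism between sheaves in $\C$. Resolving its kernel by direct sums of copies of $\sG$, we get an exact complex $\cdots\to\M\to\M'\to0$ with terms in $\C$. By \eqref{bdd} it lies in $\overline\I\cap\W=\barC$. The kernel is one of its cycles, so it lies in $\C$.

For the second assertion, let $k$ be a field, $R=k[x,y]$ and $\mathfrak m=(x,y)$. Take $X=\operatorname{Spec}R$, $V=\{X\}$ and $S_X=\{R/\mathfrak m\}$. Then $\C={}^\perp(S_X^\perp)$ contains $R/\mathfrak m$ and the generator $R$. The Koszul resolution gives
$$\Ext^1(R/\mathfrak m,R)=0\qquad\text{and}\qquad\Ext^1(\mathfrak m,R)\cong\Ext^2(R/\mathfrak m,R)\cong k .$$
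So $R\in S_X^\perp$, and the kernel $\mathfrak m$ of $R\to R/\mathfrak m$ is not in $\C$.
\end{proof}

\end{document}
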